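\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\seq}[3]{#1_{#2},\dotsc,#1_{#3}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lf}{long}
\DeclareMathOperator{\sh}{short}

\title{Faster minimization and equivalence testing\\
for deterministic weighted tree automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
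\maketitle

\begin{abstract}
Bottom-up deterministic weighted tree automata over commutative
semifields can be minimized and tested for equivalence in time
proportional to their size times the logarithm of their number of
states. Both bounds are improved. Equivalence of $M$ and $M'$, with
states $Q$ and $Q'$, is decided deterministically in time
$\Oh(m\,\alpha(m,n))$, where $m=\abs M+\abs{M'}$,
$n=\min(\abs Q,\abs{Q'})$, and $\alpha$ is the inverse
\textsc{Ackermann} function. Minimization is performed by a Las Vegas
algorithm in expected time $\Oh(\abs M\log(2+\abs Q^2/\abs M))$ if
weights can be hashed. For dense automata this improves on
\textsc{Hopcroft}'s bound even in the unweighted string case. If
weights can only be multiplied, inverted, and tested for equality, then
the expected time is $\Oh(\abs M+\abs Q^2)$, which is optimal in that
model. In particular, both algorithms take linear time on total
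automata with a symbol of rank at least two.
\end{abstract}

\section{Introduction}
Minimization and equivalence testing are basic operations on weighted
tree automata~\cite{FV09}. The first controls the size of automata that
are assembled from smaller ones, for instance when a logical formula is
compiled. The second is needed to compare a model with a specification
and to answer the queries of a learning algorithm. We study both
operations for bottom-up deterministic weighted tree automata (dwta)
over commutative semifields.

Let $M$ and $M'$ be dwta with states $Q$ and $Q'$.
\textsc{Hanneforth}, \textsc{Maletti}, and
\textsc{Quernheim}~\cite{HMQ18} minimize $M$ in time
$\Oh(\abs M\log\abs Q)$ and test equivalence in time
$\Oh((\abs M+\abs{M'})\log(\abs Q+\abs{Q'}))$. Their bounds replaced
the quadratic ones of \cite{Mal09,DHM11} and are, to our knowledge,
still the best available. Their method is to normalize the weights by
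pushing~\cite{Moh97,Eis03} and then to minimize unweighted tree
automata~\cite{HMM09}. Both logarithms are therefore inherited from
partition refinement. For string automata with $n$ states and $m$
transitions, this technique takes time $\Oh(m\log n)$ by the algorithm
of \textsc{Hopcroft}~\cite{Hop71} and its version for partial
automata~\cite{VL08}.

Our first contribution is a faster partition refinement. It is
randomized, never errs, and takes expected time
$\Oh(m\log(2+n^2/m))$. It allows us to minimize dwta in expected time
\[ \Oh\bigl(\abs M\log(2+\abs Q^2/\abs M)\bigr) \]
(Theorem~\ref{thm:min}), provided that weights can be turned into
labels in linear time, as they are in~\cite{HMQ18}. Without this
proviso we obtain $\Oh(\abs M+\abs Q^2)$ and a matching lower bound.
The gain is confined to dense automata, but these are common in the
tree case. A total automaton with a symbol of rank at least two has
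size at least $\abs Q^2$, so it is minimized in expected linear time.

The refinement follows the scheme of \cite{Hop71,PT87}, but it tests
stability without reading the transitions concerned. The test evaluates
a random bilinear form, as in \textsc{Freivalds}' method~\cite{Fre77},
and exploits cancellation, as graph sketches do~\cite{AGM12}. The main
point is that the form can be chosen so that splitting a block changes
the coefficients of only two states, however large the two parts are.
Random linear tests are also used for color refinement in~\cite{BTT26},
with expected time $\Oh(mn)$. The known $\Omega((m+n)\log n)$ lower
bounds for partition refinement do not contradict our result, since
they either charge for every edge between the sets
involved~\cite{BBG17} or concern automata with
$m=\Oh(n)$~\cite{GMV23}.

Our second contribution is a deterministic equivalence test that runs
in time
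\[ \Oh\bigl(m\,\alpha(m,n)\bigr) \qquad\text{for}\qquad
   m=\abs M+\abs{M'} \quad\text{and}\quad n=\min(\abs Q,\abs{Q'}) \]
(Theorem~\ref{thm:equiv}). It uses neither minimization nor hashing.
This is the bound that \textsc{Hopcroft} and
\textsc{Karp}~\cite{HK71,Tar75} achieve for unweighted string automata.
We start from the correspondence between states that is defined
in~\cite{HMQ18} and reduce equivalence, in linear time, to a list of
equations between the states of only one of the two automata. These are
checked by the union--find method of~\cite{HK71}, which has also been
used to generate congruences of finite total
algebras~\cite{DDK85,Fre08}.

The test takes linear time if $m\ge n\log^*n$, if the recognized
language has finite support, or if one automaton is known to be
minimal. We do not obtain linear time for all inputs, for either
problem. For equivalence we show that, if weights can be hashed, this
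goal is attainable exactly if it is attainable for unweighted string
automata.

\section{Preliminaries}
\label{sec:prel}
We let $[1,n]=\{1,\dotsc,n\}$, and all logarithms have base~$2$. Our
notation for trees follows~\cite{HMQ18}. Given a ranked alphabet
$\Sigma$ and a set $Q$, the set $\Sigma(Q)$ consists of the expressions
$\sigma(\seq q1k)$ with $\sigma\in\Sigma$ of rank $k$ and
$\seq q1k\in Q$. The set $T_\Sigma(Q)$ contains the trees over $\Sigma$
in which elements of $Q$ are permitted as additional leaves. A
\emph{context} is such a tree with exactly one occurrence of a further
leaf $\Box$, and $C_\Sigma(Q)$ is the set of contexts. Substituting $t$
for $\Box$ in $c$ yields $c[t]$. We write $T_\Sigma$ and $C_\Sigma$ if
$Q=\emptyset$.

\begin{quote}
\emph{Throughout, $S$ is a commutative semifield; i.e., a commutative
semiring in which $G=S\setminus\{0\}$ is a group under multiplication.}
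\end{quote}

A \emph{dwta} $M=(Q,\Sigma,\delta,\omega,F)$ has a finite set $Q$ of
states, final states $F\subseteq Q$, a partial mapping $\delta$ from
$\Sigma(Q)$ to $Q$, and weights $\omega\colon\dom\delta\to G$. An
element $\tau=\sigma(\seq q1k)$ of $\dom\delta$ is a \emph{transition}
with sources $\seq q1k$, target $\delta(\tau)$, and size $k+2$. The
size $\abs M$ is the sum of the sizes of the transitions, which agrees
with~\cite{HMQ18}. The dwta is \emph{total} if $\dom\delta=\Sigma(Q)$.

We extend $\delta$ and $\omega$ to partial mappings on $T_\Sigma(Q)$.
Let $\delta(q)=q$ and $\omega(q)=1$ for $q\in Q$. If
$t=\sigma(\seq t1k)$ and $\tau=\sigma(\delta(t_1),\dotsc,\delta(t_k))$
is defined and is a transition, then $\delta(t)=\delta(\tau)$ and
$\omega(t)=\omega(\tau)\prod_i\omega(t_i)$. We let $M(t)=\omega(t)$ if
$\delta(t)\in F$, and $M(t)=0$ in all other cases. Two dwta are
\emph{equivalent} if these values agree on $T_\Sigma$. A dwta is
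\emph{minimal} if no equivalent dwta has fewer states.

For $t\in T_\Sigma(Q)$ define $M_t\colon C_\Sigma(Q)\to S$ by
$M_t(c)=M(c[t])$. Induction on the context shows that
\begin{equation}\label{eq:run}
M_t=\omega(t)\,M_{\delta(t)}\ \text{ if $\delta(t)$ is defined,}
\qquad M_t=0\ \text{ otherwise.}
\end{equation}
By exchanging one subtree at a time we see that, for $\seq s1k\in S$,
\begin{equation}\label{eq:subst}
M_{t_i}=s_iM_{u_i}\text{ for all }i\in[1,k]
\quad\Longrightarrow\quad
M_{\sigma(\seq t1k)}=s_1\dotsm s_k\,M_{\sigma(\seq u1k)}.
\end{equation}
The \textsc{Myhill--Nerode} equivalence is given by $p\equiv q$ if and
only if $M_p=sM_q$ for some $s\in G$.

An \emph{access tree} for $q$ is a tree $t\in T_\Sigma$ with
$\delta(t)=q$. A \emph{sign of life} for $q$ is a context $c$ with
$M_q(c)\ne0$. A dwta is \emph{trim} if each state has both. The usual
forward and backward searches make a dwta trim in linear time. In a
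trim dwta we may replace the states that occur in a context $c$ by
access trees. By~\eqref{eq:run}, this multiplies $M_q(c)$ by an element
of $G$ that does not depend on $q$. Hence every state has a sign of
life in $C_\Sigma$, and
\begin{equation}\label{eq:ground}
M_p(c)=sM_q(c)\text{ for all }c\in C_\Sigma
\quad\Longrightarrow\quad M_p=sM_q.
\end{equation}

Our machine is a RAM with words of logarithmic length and the usual
arithmetic and bitwise operations. A randomized algorithm may draw a
random word in one step. It is a \emph{Las Vegas} algorithm if its
output is always correct. States and symbols are numbered
consecutively, and each occurs in some transition of the input. Weights
can be stored, multiplied, inverted, and tested for equality at unit
cost. We say that weights are \emph{hashable} if, in addition, any list
of $N$ weights can be numbered with integers from $[1,N]$ in expected
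time $\Oh(N)$ so that exactly the equal weights receive equal numbers.
This holds if each weight has a unique code of $\Oh(1)$ words. We
assume hashability only where we say so.

We need two standard tools. The first is \emph{multiset
discrimination}~\cite{CP95}. After $\Oh(N)$ preprocessing, it takes any
list of nonempty strings over $[1,N]$ of total length $K$ and, in time
$\Oh(K)$, numbers all their prefixes with integers from $[1,K+1]$ so
that exactly the equal prefixes receive equal numbers. (One builds the
trie from the root, distributing the strings at each node with a
reusable array of buckets.) The second is union--find. On $n$ elements,
$\Oh(m)$ operations with $m\ge n$ take time
$\Oh(m\,\alpha(m,n))$, and $\alpha(m,n)=\Oh(1)$ if
$m\ge n\log^*n$~\cite{Tar75}.

\section{Signs of life and pushing}
\label{sec:push}
Pushing requires that equivalent states receive the same sign of life.
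In~\cite{HMQ18} this is ensured by first minimizing the underlying
unweighted automaton. We instead give each state its least sign of life
in a fixed order, as \textsc{Eisner}~\cite{Eis03} does for strings. To
apply that idea, we use the familiar device of treating contexts of
depth one as letters (see, e.g., \cite{ABHKV08,Fre08}).

\begin{quote}
\emph{In this section, $M=(Q,\Sigma,\delta,\omega,F)$ is a trim dwta.}
\end{quote}

\begin{defi}
A \emph{letter} is a context obtained from a transition by replacing
one occurrence of a source by $\Box$. Let $A$ be the set of letters,
and let $A(q)=\{a\in A\mid a[q]\in\dom\delta\}$. For $a\in A(q)$ the
pair $(q,a)$ is an \emph{arc}, which starts in $q$ and ends in
$q\cdot a=\delta(a[q])$.
\end{defi}

There are at most $\abs M$ arcs. The letter obtained from position $i$
of $\sigma(\seq q1k)$ is determined by the prefix
$\sigma q_1\dotsm q_{i-1}$ of the transition and the prefix
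$q_k\dotsm q_{i+1}$ of its reversal. We apply multiset discrimination
first to these prefixes and then to the resulting pairs of numbers.
This numbers the letters in time $\Oh(\abs M)$, and one bucket sort
then orders all lists $A(q)$.

We identify a word $a_1\dotsm a_r\in A^*$ with the context
$a_r[\dotsm a_1[\Box]\dotsm]$. Thus
$M_q(av)=\omega(a[q])\,M_{q\cdot a}(v)$ if $a\in A(q)$, and
$M_q(av)=0$ otherwise. Words carry all the information that contexts
do.

\begin{lem}\label{lm:words}
For every $c\in C_\Sigma(Q)$ there are $s\in S$ and $v\in A^*$ such
that $M_q(c)=sM_q(v)$ for all $q\in Q$.
\end{lem}

\begin{proof}
Consider the subtrees that branch off the path from the root of $c$ to
$\Box$. If $\delta$ is undefined on one of them, take $s=0$. Otherwise,
replace each such subtree $t$ by $\delta(t)$. By~\eqref{eq:run}, this
extracts a factor that is independent of $q$. What remains is a
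nesting of contexts of depth one. If all of them are letters, then they
form the word $v$. If not, take $s=0$.
\end{proof}

In particular, every state has a sign of life in $A^*$. We order $A^*$
by length, and words of equal length lexicographically.

\begin{defi}
Let $\sol(q)$ be the least $v\in A^*$ with $M_q(v)\ne0$, and let
$\lambda(q)=M_q(\sol(q))$. The \emph{pushed weight} of an arc is
\[ \hat\omega(q,a)=\lambda(q)^{-1}\,\omega(a[q])\,\lambda(q\cdot a). \]
The \emph{profile} of $q$ consists of the truth value of $q\in F$,
followed by the pairs $(a,\hat\omega(q,a))$ for $a\in A(q)$ in
increasing order. Let $P_0$ be the partition of $Q$ by profiles.
\end{defi}

A partition of $Q$ is \emph{stable} if, for all $p$ and $q$ in a common
block, $A(p)=A(q)$ and the states $p\cdot a$ and $q\cdot a$ lie in a
common block for every $a\in A(p)$.

\begin{thm}\label{thm:push}
The mapping $\lambda$ and all profiles can be computed in time
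$\Oh(\abs M)$. For $s\in G$ we have $M_p=sM_q$ if and only if
$p\equiv q$ and $s=\lambda(p)\lambda(q)^{-1}$. The classes of $\equiv$
form the coarsest stable refinement of $P_0$.
\end{thm}

\begin{proof}
A backward breadth-first search from $F$ along the arcs finds the
length $d(q)$ of $\sol(q)$. For $q\in F$ we have $\lambda(q)=1$. For
$q\notin F$ we have $\sol(q)=a\sol(q\cdot a)$, where $a\in A(q)$ is the
least letter with $d(q\cdot a)=d(q)-1$. Hence
$\lambda(q)=\omega(a[q])\lambda(q\cdot a)$, which proves the first
claim.

If $M_p=sM_q$, then $\sol(p)=\sol(q)$ and thus
$\lambda(p)=s\lambda(q)$. This proves the second claim. Together with
Lemma~\ref{lm:words} it shows that $p\equiv q$ if and only if
$\hat M_p=\hat M_q$, where $\hat M_q$ is the restriction of
$\lambda(q)^{-1}M_q$ to $A^*$. The value $\hat M_q(\varepsilon)$ is $1$
for final states and $0$ for all others, and
\begin{equation}\label{eq:norm}
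\hat M_q(av)=
\begin{cases}
\hat\omega(q,a)\,\hat M_{q\cdot a}(v)&\text{if }a\in A(q),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Each mapping $\hat M_{q\cdot a}$ has a first nonzero value, and this
value is $1$. So $a\in A(q)$ if and only if $v\mapsto\hat M_q(av)$ has
a nonzero value, and in that case the first one is $\hat\omega(q,a)$.
Consequently, $\hat M_q$ determines the profile of $q$ and all mappings
$\hat M_{q\cdot a}$. Thus the classes of $\equiv$ form a stable
refinement of $P_0$. Conversely, take any stable refinement of $P_0$.
By~\eqref{eq:norm} and induction on the length of $v$, the value
$\hat M_q(v)$ depends only on the block of $q$. So every block is
contained in a class of $\equiv$.
\end{proof}

\begin{exa}
Consider rational weights, states $p$, $q$, $f$, and $F=\{f\}$. Two
nullary symbols lead to $p$ and $q$. The transitions $\sigma(p,p)$,
$\sigma(p,q)$, $\sigma(q,p)$, and $\sigma(q,q)$ lead to $f$ with
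weights $1$, $2$, $2$, and $4$. Order the letters as $\sigma(\Box,p)$,
$\sigma(\Box,q)$, $\sigma(p,\Box)$, $\sigma(q,\Box)$. Then
$\lambda(p)=1$ and $\lambda(q)=2$, and both states have the pushed
weights $1,2,1,2$. Since all arcs end in $f$, we obtain $M_q=2M_p$.
\end{exa}

\section{Partition refinement}
\label{sec:ref}
We now compute coarsest stable refinements. Weights and trees play no
role here, so the results apply to any partial deterministic string
automaton.

\begin{quote}
\emph{In this section, $Q=[1,n]$ with $n\ge2$, there are at most $m$
arcs, where $m\ge n$, and every letter occurs in an arc. Moreover,
$P_0$ is any partition on whose blocks $A(q)$ is constant, and $P^*$ is
its coarsest stable refinement.}
\end{quote}

It is known that $P^*$ can be computed in time
$\Oh(m\log n)$~\cite{Hop71,VL08}. For $m<n^{3/2}$ this is already the
desired bound, so we assume $m\ge n^{3/2}$ until
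Theorem~\ref{thm:ref}. Let
\[ h=\min(n,\lfloor m/n\rfloor),\qquad L=\log(2n/h),\qquad
   \ell=\lceil\log n\rceil,\qquad b=\lceil3\log(2\ell)\rceil. \]
Then $h\ge\lfloor\sqrt n\rfloor$, $nh\le m$, and
$1\le L=\Oh(\log(2+n^2/m))$. A block can be divided into two fewer than
$n$ times in total, so we can afford time $\Oh(h)$ for each such
\emph{cut}.

Each letter has at most $n$ arcs. We can therefore greedily divide $A$
into at most $m/n+1$ \emph{bundles} with at most $2n$ arcs each. We fix
an order of the bundles and unite every $\ell$ consecutive ones into a
\emph{batch}; the last batch may be smaller. Since $m/n\ge\sqrt n$, the
number of batches is
\begin{equation}\label{eq:J}
J=\Oh\bigl(m/(n\ell)\bigr).
\end{equation}

For $B\subseteq A$ and $D\subseteq Q$, let $E(B,D)$ be the set of arcs
that have a letter in $B$ and end in $D$. A partition $P$ is
\emph{$(B,D)$-stable} if $\{q\mid q\cdot a\in D\}$ is a union of blocks
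for every $a\in B$. The following fingerprint tests this property. Sums
of bit strings are bitwise modulo~$2$, and $\wedge$ is bitwise
conjunction.

\begin{defi}\label{df:fp}
Choose strings $x_q,y_a\in\{0,1\}^\beta$ for all $q\in Q$ and $a\in A$
uniformly and independently. Given a partition $P$, let $r(q)$ be the
least state in the block of $q$. Let $u_q=x_q$ if $q\ne r(q)$. If
$q=r(q)$, let $u_q$ be the sum of $x_p$ over all other states $p$ of
the block. The \emph{fingerprint} of $(B,D)$ is
\[ \sum_{(q,a)\in E(B,D)}u_q\wedge y_a. \]
\end{defi}

Note that the strings $u_q$ depend on $P$, but not on the order of the
cuts that produced $P$.

\begin{lem}\label{lm:fp}
Fix $P$, $B$, and $D$. If $P$ is $(B,D)$-stable, then the fingerprint
is zero. Otherwise it is zero with probability at most $2^{-\beta/3}$.
\end{lem}

\begin{proof}
For $q\ne r(q)$ and $a\in B$, let $e_{q,a}=1$ if exactly one of $(q,a)$
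and $(r(q),a)$ belongs to $E(B,D)$, and let $e_{q,a}=0$ otherwise. The
matrix $e$ is zero if and only if $P$ is $(B,D)$-stable. Expanding the
strings $u_q$ shows that the fingerprint is
$\sum_{q,a}e_{q,a}(x_q\wedge y_a)$. Each of its bits thus has the form
$x^{\mathsf T}ey$ for independent uniform vectors $x$ and $y$ over the
field with two elements. If $e\ne0$, then $ey\ne0$ with probability at
least $1/2$, and in that case $x^{\mathsf T}ey=1$ with probability
$1/2$. The $\beta$ bits are independent, and $(3/4)^3<1/2$.
\end{proof}

We use two independent fingerprints. The first, written $\lf(B,D)$, has
$9\ell$ bits and error probability at most $n^{-3}$. The second,
written $\sh(B,D)$, has $b$ bits and error probability at most
$1/\ell$. Both always refer to the current partition. Long fingerprints
detect an unstable batch, and short fingerprints locate the unstable
bundles in it.

Algorithm~\ref{alg:ref} keeps a second partition $X$, of which $P$ is a
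refinement, as in~\cite{PT87}. The blocks of $X$ are numbered. When $Z$
is divided, $Z\setminus D$ keeps the number of $Z$ and $D$ receives the
next unused one. The sets $Z$ and $D$ stay fixed during an iteration,
even if $P$ changes. The operation $\textsc{Split}(B,D)$ replaces $P$
by its coarsest $(B,D)$-stable refinement. The operation
$\textsc{Refine}(B)$ executes $\textsc{Split}(B,D)$ if
$\abs{E(B,D)}\le\abs{E(B,Z\setminus D)}$, and
$\textsc{Split}(B,Z\setminus D)$ otherwise. We call the smaller of
these two numbers the \emph{load} of the call.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\STATE $P\gets P_0$; $X\gets\{Q\}$; draw the random strings
\WHILE{$X\ne P$}
  \STATE $Z\gets$ the first block of $X$ that is not a block of $P$
    \label{ln:Z}
  \STATE $D\gets$ a smallest block of $P$ inside $Z$, with ties broken
    by least element
  \STATE replace $Z$ by $D$ and $Z\setminus D$ in $X$ \label{ln:X}
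  \IF{$\abs Z>h$}
    \STATE $\textsc{Split}(A,D)$ \label{ln:large}
  \ELSE
    \FORALL{batches $\Gamma$, in order}
      \IF{$\lf(\Gamma,D)\ne0$}
        \STATE for each bundle $B\subseteq\Gamma$, in order: if
          $\sh(B,D)\ne0$, then $\textsc{Refine}(B)$ \label{ln:short}
        \IF{$\lf(\Gamma,D)\ne0$}
          \STATE for each bundle $B\subseteq\Gamma$, in order:
            $\textsc{Refine}(B)$ \label{ln:all}
        \ENDIF
      \ENDIF
    \ENDFOR
  \ENDIF
\ENDWHILE
\STATE return $P$ if it is stable, and report failure otherwise
  \label{ln:check}
\end{algorithmic}
\caption{One attempt to compute the coarsest stable refinement of
$P_0$.}
\label{alg:ref}
\end{algorithm}

\begin{lem}\label{lm:impl}
Apart from a total of $\Oh(m)$ further steps, Algorithm~\ref{alg:ref}
can be implemented with the following costs.
\begin{enumerate}
\item Line~\ref{ln:large} takes time $\Oh(h+\abs D+\abs{E(A,D)})$.
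\item A call of \textsc{Refine} with load $z$ takes time $\Oh(h+z)$.
\item An evaluation of $\lf(\Gamma,D)$ takes time $\Oh(\abs D)$.
\item All short fingerprints in one execution of Line~\ref{ln:short}
  together take time $\Oh(b\abs D+\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each block of $P$ is stored as a sorted doubly linked list, together
with its size and, for both fingerprints, the sum of its strings $x_q$.
Each state points to its blocks in $P$ and in $X$. Each block of $X$
keeps the blocks of $P$ inside it in a balanced search tree, ordered by
size and least element. Another search tree holds the blocks of $X$
that are not blocks of $P$. These trees cost $\Oh(\log n)$ per cut and
per iteration. We list $D$ in every iteration, and also $Z$ if
$\abs Z\le h$. Since $\abs D\le\abs Z/2$, each state belongs to $D$ at
most $\ell$ times. There are fewer than $n$ iterations, so all this
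takes time $\Oh(n\ell+nh)=\Oh(m)$. Line~\ref{ln:check} compares the
arcs of each state $q$ with those of $r(q)$, again in time $\Oh(m)$.

For each state $p$ we store the list $E(A,\{p\})$ and, for each bundle
$B$, the list $E(B,\{p\})$ and its length. This table has size
$\Oh(m)$. To execute $\textsc{Split}(B,D')$, where $B$ is $A$ or a
bundle, we collect $E(B,D')$ and sort it by starting state with two
passes of radix sort in base $\lceil\sqrt n\rceil$. We then distribute
the arcs by letter, preserving their order. For each letter that
occurs, we mark its starting states and count the marks in each block
that is hit. Every block that is only partly marked is cut by moving
its marked states, in increasing order, to a new block. The time is
$\Oh(\sqrt n+\abs{D'}+\abs{E(B,D')})$, which proves~(1). It also
proves~(2), because \textsc{Refine} chooses between its two options in
time $\Oh(\abs Z)=\Oh(h)$.

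For each batch $\Gamma$ and state $p$ we store $\lf(\Gamma,\{p\})$. We
also store the concatenation of the strings $\sh(B,\{p\})$ for the
bundles $B\subseteq\Gamma$. It has at most $\ell b$ bits and occupies
$\Oh(b)$ words. These tables have $\Oh(Jnb)=\Oh(m)$ words, and the
contribution of one arc can be inserted or changed in constant time.
So they are initialized in time $\Oh(m)$.

We update the tables after every cut. A cut changes $u_q$ only for the
least states of the two parts. One of these is the least state of its
block for the first time, and the other has equally many outgoing arcs.
Hence all cuts together change the contributions of at most $2m$ arcs.

Finally, the fingerprint of $(B,D)$ is the sum of those of $(B,\{p\})$
over $p\in D$. This proves~(3). For~(4) we add the concatenated entries
of the states in $D$ once, at the start of Line~\ref{ln:short}. During
that line we apply each update of an arc in $E(\Gamma,D)$ to this sum
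as well. Each short fingerprint can then be read in constant time.
\end{proof}

The partitions that the algorithm meets depend on the random strings,
so Lemma~\ref{lm:fp} does not apply to them directly. We therefore
compare the algorithm with two auxiliary runs. In the \emph{ideal run},
each test $\lf(\Gamma,D)\ne0$ is replaced by the exact test whether $P$
is not $(\Gamma,D)$-stable, and is still charged $\Oh(\abs D)$ steps.
This run depends only on the short strings. The \emph{reference run}
treats every batch by executing only Line~\ref{ln:all}. It is
deterministic.

\begin{lem}\label{lm:ideal}
The ideal run ends with a stable partition, and its expected cost is
$\Oh(mL)$.
\end{lem}

\begin{proof}
We first show by induction that the two runs have the same $P$ and $X$
before and after each batch, and that at the start of each iteration
$P$ is $(A,Y)$-stable for all $Y\in X$. The latter holds initially by
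our assumption on $P_0$. Consider an iteration. Since $P$ is
$(A,Z)$-stable and each state has at most one arc per letter,
$(B,D)$-stability and $(B,Z\setminus D)$-stability coincide for $P$ and
all its refinements. Thus $\textsc{Refine}(B)$ has the effect of
$\textsc{Split}(B,D)$. In both runs, the treatment of a batch $\Gamma$
uses only such operations with $B\subseteq\Gamma$, and it ends with a
$(\Gamma,D)$-stable partition. So both produce the coarsest
$(\Gamma,D)$-stable refinement. At the end of the iteration, in either
branch, $P$ is $(A,D)$-stable and hence $(A,Z\setminus D)$-stable. The
next sets $Z$ and $D$ are determined by $P$ and the numbered partition
$X$. This completes the induction. At termination $X=P$, so $P$ is
stable.

Next we count the calls of \textsc{Refine} in the ideal run. By
Lemma~\ref{lm:fp}, each call in Line~\ref{ln:short} makes a cut, so
there are fewer than $n$ of them. Say that a call $\textsc{Refine}(B)$
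of the \emph{reference} run is \emph{missed} if it changes the
partition although $\sh(B,D)=0$ for the partition just before the call.
Fewer than $n$ calls change the partition, and the reference run does
not depend on the random strings. Hence the expected number of missed
calls is at most $n/\ell$. Suppose that no call is missed for a given
iteration and batch. Then Line~\ref{ln:short} omits only calls without
effect, so it passes through the same partitions as the reference run,
and Line~\ref{ln:all} is not executed. Since Line~\ref{ln:all} makes at
most $\ell$ calls, the ideal run makes at most $2n$ calls in
expectation.

It remains to add up the four costs of Lemma~\ref{lm:impl}. Whenever a
state belongs to $D$, the size of its block in $X$ is at least halved.
So a given state belongs to $D$ in at most $\ell$ iterations, in at
most $L$ iterations with $\abs Z>h$, and in at most $1+\log b$
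iterations with $h/b<\abs D\le h$.
\begin{enumerate}
\item Line~\ref{ln:large} costs $\Oh(nh+(n+m)L)=\Oh(mL)$ in total.

\item The terms $\Oh(h)$ and the loads of at most $h$ contribute
$\Oh(nh)=\Oh(m)$ in expectation. We charge each larger load to the arcs
that it counts. Fix an arc with letter in the bundle $B$, let $Y$ be
the block of $X$ in which it ends, and consider $\abs{E(B,Y)}$. This
number is at most $2n$ and never grows. In an iteration in which the
arc is charged, it is at least halved and remains greater than $h$.
There are at most $L$ such iterations, each with at most two calls for
$B$. So the larger loads sum to at most $2mL$.

\item By~\eqref{eq:J}, the long tests cost $\Oh(Jn\ell)=\Oh(m)$.

\item Line~\ref{ln:short} is executed only for batches whose treatment
makes a cut, and hence fewer than $n$ times. The terms $\Oh(\ell)$ and
the executions with $\abs D\le h/b$ therefore cost
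$\Oh(n\ell+nh)=\Oh(m)$. In the other executions $h/b<\abs D\le h$. Even
if they involve every batch, the terms $\Oh(b\abs D)$ sum to
\[ \Oh\bigl(Jbn(1+\log b)\bigr)
   =\Oh\bigl(m\,b(1+\log b)/\ell\bigr)=\Oh(m), \]
because $b=\Oh(\log(2\ell))$. \qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:ref}
For all $m\ge n$, a Las Vegas algorithm computes $P^*$ in expected time
$\Oh(m\log(2+n^2/m))$.
\end{thm}

\begin{proof}
As noted above, we may assume $m\ge n^{3/2}$. We repeat
Algorithm~\ref{alg:ref} with fresh random strings until it returns a
partition. In every run, each block of $P$ remains a union of blocks of
$P^*$. Indeed, if this holds at the start of an iteration, then $D$ and
$Z\setminus D$ are such unions, and by the stability of $P^*$ so are
their preimages under each letter. A returned partition is also a
stable refinement of $P_0$, so it equals $P^*$.

Fix the short strings. This determines the ideal run, in which fewer
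than $2n$ of the exact tests find an unstable partition. The actual run
coincides with the ideal run unless the long fingerprint vanishes at
one of these tests. The long strings are independent of the short ones,
so by Lemma~\ref{lm:fp} this has probability at most $2/n^2\le1/2$.
Moreover, every run takes time $\Oh(nm)$. Indeed, there are fewer than
$n$ iterations, and each costs $\Oh(m)$ by Lemma~\ref{lm:impl}, since
it calls \textsc{Refine} at most twice per bundle. By
Lemma~\ref{lm:ideal}, an attempt therefore succeeds with probability at
least $1/2$ and takes expected time $\Oh(mL)$.
\end{proof}

\section{Minimization}
\label{sec:min}
To minimize a dwta, we make it trim, compute the profiles and the
partition $P_0$, refine $P_0$, and merge equivalent states. The last
step is that of \cite{Mal09,HMQ18}, and we include its short proof.

\begin{lem}\label{lm:merge}
Given a trim dwta $M$ together with $\equiv$ and $\lambda$, an
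equivalent minimal dwta can be constructed in time $\Oh(\abs M)$. It
has one state for each class of $\equiv$.
\end{lem}

\begin{proof}
Let $\rho$ map each state to a fixed representative of its class. The
dwta $\bar M$ has the states $\rho(Q)$, the final states
$\rho(Q)\cap F$, and those transitions $\tau$ of $M$ whose sources all
lie in $\rho(Q)$. With $q=\delta(\tau)$ we let
\[ \bar\delta(\tau)=\rho(q)\qquad\text{and}\qquad
   \bar\omega(\tau)=\omega(\tau)\,\lambda(q)\,\lambda(\rho(q))^{-1}. \]
Then $M_\tau=\bar\omega(\tau)M_{\bar\delta(\tau)}$ by~\eqref{eq:run}
and Theorem~\ref{thm:push}, whereas $M_\tau=0$ for all other
$\tau\in\Sigma(\rho(Q))$. By~\eqref{eq:subst} and induction on
$t\in T_\Sigma$, we have $M_t=\bar\omega(t)M_{\bar\delta(t)}$ if
$\bar\delta(t)$ is defined, and $M_t=0$ otherwise. Evaluation at $\Box$
yields $M(t)=\bar M(t)$.

Now let $M'$ be any dwta equivalent to $M$, and choose an access tree
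for each state of $M$. Each of these trees occurs in a tree of nonzero
weight, so it reaches a state of $M'$. If the trees for $p$ and $q$
reach the same state, then by~\eqref{eq:run} the mappings $M_p$ and
$M_q$ differ on $C_\Sigma$ by a factor in $G$. Hence $p\equiv q$
by~\eqref{eq:ground}. So $M'$ has at least as many states as $\bar M$.
\end{proof}

\begin{thm}\label{thm:min}
A Las Vegas algorithm minimizes any dwta $M$ with states $Q$ in
expected time $\Oh(\abs M+\abs Q^2)$. If weights are hashable, then
expected time $\Oh(\abs M\log(2+\abs Q^2/\abs M))$ suffices.
\end{thm}

\begin{proof}
By Theorems \ref{thm:push} and~\ref{thm:ref} with $m=\abs M$ and by
Lemma~\ref{lm:merge}, all steps except the computation of $P_0$ from
the profiles meet the second bound. That bound is in
$\Oh(\abs M+\abs Q^2)$. If weights are hashable, we replace the pushed
weights by integers and obtain $P_0$ by multiset discrimination, in
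expected time $\Oh(\abs M)$ altogether.

Otherwise, we insert the profiles into a trie and search the children
of each node sequentially. An insertion makes at most one successful
comparison per entry of the profile. Its unsuccessful comparisons
belong to disjoint subtries, each of which contains an earlier profile,
so there are fewer than $\abs Q$ of them. The total time is
$\Oh(\abs M+\abs Q^2)$.
\end{proof}

\begin{cor}
Total dwta over an alphabet with a symbol of rank at least two can be
minimized in expected time $\Oh(\abs M)$.
\end{cor}

Without further access to the weights, the first bound of
Theorem~\ref{thm:min} cannot be improved. The proof is the usual
adversary argument for element distinctness.

\begin{prop}
Consider a deterministic or Las Vegas minimization algorithm for
rational weights that obtains weights only from its input and the
constant $1$ by multiplication and inversion, and that inspects them
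only by equality tests. For all $n\ge2$ and $m\ge8n$, it takes time
$\Omega(m+n^2)$ on some dwta with $n+1$ states and size at most $m$.
\end{prop}

\begin{proof}
Take states $\seq q1n,f$, of which only $f$ is final. For each $i$, a
separate nullary symbol leads to $q_i$ with weight $1$. Two unary
symbols lead from each $q_i$ to $f$, the first with weight $1$ and the
second with weight $s_i$. Then $q_i\equiv q_j$ if and only if
$s_i=s_j$. The size is $8n$. We raise it to $m$ or $m-1$ with further
nullary symbols that lead to $f$ with weight $1$. All nullary symbols
must occur in the output, so time $\Omega(m)$ is needed.

Let the $s_i$ be distinct primes, and consider any terminating run.
Each equality test asks whether $\prod_ks_k^{e_k}=1$ for some integer
vector $e$. If we replace $s_j$ by $s_i$, then the answer can change
only if the nonzero positions of $e$ are exactly $i$ and $j$. So if the
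run makes fewer than $\binom n2$ tests, then some such replacement
changes no answer. With the same random choices, the algorithm then
outputs $n+1$ states for the modified input, although $n$ states
suffice.
\end{proof}

\section{Testing equivalence}
\label{sec:equiv}
To compare two dwta we need not compute $\equiv$. It is enough to
verify it for one pair of states per transition. These pairs come from
the correspondence of~\cite{HMQ18}, to which we attach scaling factors.

\begin{quote}
\emph{Let $M=(Q,\Sigma,\delta,\omega,F)$ and
$M'=(Q',\Sigma,\delta',\omega',F')$ be dwta. Until
Theorem~\ref{thm:equiv}, both are assumed to be trim.}
\end{quote}

\begin{defi}
A \emph{correspondence} consists of mappings $g\colon Q'\to Q$ and
$\gamma\colon Q'\to G$ such that every $q'\in Q'$ has a \emph{witness}
$t\in T_\Sigma$ with
\[ \delta'(t)=q',\qquad\delta(t)=g(q'),\qquad
   \omega(t)=\gamma(q')\,\omega'(t). \]
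For $\tau=\sigma(\seq{q'}1k)\in\Sigma(Q')$ we let
$g(\tau)=\sigma(g(q'_1),\dotsc,g(q'_k))$ and
$\gamma(\tau)=\prod_i\gamma(q'_i)$.
\end{defi}

\begin{lem}\label{lm:char}
Let $(g,\gamma)$ be a correspondence. Then $M$ and $M'$ are equivalent
if and only if the following conditions hold.
\begin{enumerate}
\item[\upshape(C1)] $F'=g^{-1}(F)$, and $\gamma(q')=1$ for all
  $q'\in F'$.
\item[\upshape(C2)] For all $\tau\in\Sigma(Q')$, we have
  $\tau\in\dom\delta'$ if and only if $g(\tau)\in\dom\delta$.
\item[\upshape(C3)] For every transition $\tau$ of $M'$ with target
  $q'$,
  \[ \gamma(\tau)\,\omega(g(\tau))\,M_{\delta(g(\tau))}
     =\omega'(\tau)\,\gamma(q')\,M_{g(q')}. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ and $M'$ be equivalent. Then $M_t$ and $M'_t$ agree on
$C_\Sigma$ for every $t\in T_\Sigma$. Since all states have signs of
life in $C_\Sigma$, it follows from~\eqref{eq:run} that $\delta(t)$ is
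defined if and only if $\delta'(t)$ is. Applying~\eqref{eq:run} to a
witness of $q'$ gives
\begin{equation}\label{eq:corr}
M'_{q'}(c)=\gamma(q')\,M_{g(q')}(c)\qquad\text{for all }c\in C_\Sigma.
\end{equation}
The choice $c=\Box$ proves~(C1). Let $\tau=\sigma(\seq{q'}1k)$ and
$t=\sigma(\seq t1k)$, where $t_i$ is a witness of $q'_i$. Then
$\delta'(t)$ is defined if and only if $\tau\in\dom\delta'$, and
$\delta(t)$ is defined if and only if $g(\tau)\in\dom\delta$. This
proves~(C2). If $\delta'(\tau)=q'$, then \eqref{eq:run}
and~\eqref{eq:corr} show that, on $C_\Sigma$,
\[ \Bigl(\prod_i\omega(t_i)\Bigr)\omega(g(\tau))\,M_{\delta(g(\tau))}
   =M_t=M'_t
   =\Bigl(\prod_i\omega'(t_i)\Bigr)\omega'(\tau)\,\gamma(q')\,
    M_{g(q')}. \]
We divide by $\prod_i\omega'(t_i)$ and obtain~(C3)
from~\eqref{eq:ground}.

Conversely, assume (C1)--(C3). We prove by induction on
$t\in T_\Sigma$ that
\begin{equation}\label{eq:ind}
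M_t=\omega'(t)\,\gamma(q')\,M_{g(q')}\ \text{ if }\delta'(t)=q',
\qquad M_t=0\ \text{ if $\delta'(t)$ is undefined.}
\end{equation}
Let $t=\sigma(\seq t1k)$. If some $\delta'(t_i)$ is undefined, then
$M_{t_i}=0$ and hence $M_t=0$. Otherwise, let
$\tau=\sigma(\delta'(t_1),\dotsc,\delta'(t_k))$. The induction
hypothesis and~\eqref{eq:subst} yield
\[ M_t=\Bigl(\prod_i\omega'(t_i)\Bigr)\gamma(\tau)\,M_{g(\tau)}. \]
If $\tau$ is not a transition, then $M_{g(\tau)}=0$ by~(C2). If it is,
then $M_{g(\tau)}=\omega(g(\tau))M_{\delta(g(\tau))}$, and~(C3)
gives~\eqref{eq:ind}. Finally, evaluating~\eqref{eq:ind} at $\Box$ and
using~(C1) shows that $M(t)=M'(t)$.
\end{proof}

Two points need care if the first two conditions are to be checked
deterministically in linear time. The transitions $g(\tau)$ must be
looked up while $g$ is still under construction, and (C2) ranges over
all of $\Sigma(Q')$, which can be much larger than the input.

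\begin{lem}\label{lm:corr}
In deterministic time $\Oh(\abs M+\abs{M'})$ we can either establish
that $M$ and $M'$ are not equivalent, or compute a correspondence that
satisfies \textup{(C1)} and \textup{(C2)} and locate $g(\tau)$ in $M$
for every transition $\tau$ of $M'$.
\end{lem}

\begin{proof}
We keep a set $R\subseteq Q'$ of processed states and a queue of the
further states on which $g$ and $\gamma$ are already defined. Both are
initially empty. A transition of $M'$ is \emph{enabled} if all its
sources lie in $R$, and a transition of $M$ is enabled if all its
sources lie in $g(R)$. For $q\in Q$ we list the enabled transitions of
$M$ that have $q$ as a source, each once, and record their total size.
With one counter per transition, this information is maintained in
linear total time.

We proceed in rounds. In the first round, $U$ and $V$ are the sets of
nullary transitions of $M'$ and $M$, respectively. In each later round
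we move a state $q'$ from the queue to $R$. Then $U$ is the set of
newly enabled transitions of $M'$, and $V$ is the updated list of
$g(q')$. We reject if the total size of $V$ exceeds that of $U$.
Otherwise we use multiset discrimination to find $g(\tau)$ in $V$ for
each $\tau\in U$, and we reject if one is absent. Finally, for each
$\tau\in U$ whose target $p'$ has no value yet, we let
\[ g(p')=\delta(g(\tau))\qquad\text{and}\qquad
   \gamma(p')=\gamma(\tau)\,\omega(g(\tau))\,\omega'(\tau)^{-1}, \]
and we append $p'$ to the queue. A witness of $p'$ is obtained from
$\tau$ by substituting witnesses for the sources.

A round takes constant time plus time linear in the total size of $U$,
and the sets $U$ are disjoint. Since $M'$ is trim, every state and
transition of $M'$ is eventually treated unless we reject.

Suppose that $M$ and $M'$ are equivalent. The proof of~(C2) in
Lemma~\ref{lm:char} uses only witnesses of the sources, so in each
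round~(C2) holds for all $\tau\in\Sigma(R)$. In the first round this
gives $V=U$. In a later round it gives $g(U)\subseteq V$. Moreover,
each element of $V$ equals $g(\tau)$ for some $\tau\in\Sigma(R)$ that
contains $q'$. This $\tau$ is a transition and has just become enabled.
So $V=g(U)$, and we do not reject.

It remains to check (C1), which is immediate, and~(C2). We already know
that $g$ maps transitions to transitions. The number of all
$\tau\in\Sigma(Q')$ with $g(\tau)\in\dom\delta$ is
\[ \sum_{\sigma(\seq q1k)\in\dom\delta}\ \prod_{i=1}^k
   \abs{g^{-1}(q_i)}. \]
Hence (C2) holds if and only if this number equals
$\abs{\dom\delta'}$. We evaluate it in linear time, capping all
intermediate results at $\abs{\dom\delta'}+1$. If either condition
fails, then the dwta are not equivalent by Lemma~\ref{lm:char}.
\end{proof}

Condition~(C3) concerns the states of $M$ only. By
Theorem~\ref{thm:push}, each of its equations splits into an equality
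of weights and an assertion $p\equiv q$. Algorithm~\ref{alg:equiv}
checks the latter assertions in the manner of~\cite{HK71}.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\STATE compute $(g,\gamma)$ by Lemma~\ref{lm:corr}, or return
  \textbf{no}
\STATE compute $\lambda$ and the profiles of $M$ by
  Theorem~\ref{thm:push}
\STATE $W\gets$ the empty list; place each state of $M$ in its own class
\FORALL{transitions $\tau$ of $M'$}
  \STATE $q'\gets\delta'(\tau)$; $p\gets\delta(g(\tau))$;
    $q\gets g(q')$
  \STATE if $\gamma(\tau)\,\omega(g(\tau))\,\lambda(p)\ne
    \omega'(\tau)\,\gamma(q')\,\lambda(q)$, then return \textbf{no}
  \STATE add $(p,q)$ to $W$
\ENDFOR
\WHILE{$W$ is not empty}
  \STATE remove a pair $(p,q)$ from $W$; $p\gets\textsc{Find}(p)$;
    $q\gets\textsc{Find}(q)$
  \IF{$p\ne q$}
    \STATE if the profiles of $p$ and $q$ differ, then return
      \textbf{no}
    \STATE $\textsc{Union}(p,q)$; add $(p\cdot a,q\cdot a)$ to $W$ for
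      all $a\in A(p)$ \label{ln:union}
  \ENDIF
\ENDWHILE
\STATE return \textbf{yes}
\end{algorithmic}
\caption{Equivalence test for trim dwta $M$ and $M'$.}
\label{alg:equiv}
\end{algorithm}

\begin{thm}\label{thm:equiv}
Let $m=\abs M+\abs{M'}$ and $n=\min(\abs Q,\abs{Q'})\ge1$. Equivalence
of arbitrary dwta $M$ and $M'$ can be decided deterministically in time
$\Oh(m\,\alpha(m,n))$ with $\Oh(m)$ operations on weights.
\end{thm}

\begin{proof}
We name the dwta so that $\abs Q=n$, make both trim, and run
Algorithm~\ref{alg:equiv}. Call the pairs added in the first loop
\emph{initial}. By Lemmas \ref{lm:char} and~\ref{lm:corr} and
Theorem~\ref{thm:push}, it suffices to show that the second loop ends
without rejection if and only if all initial pairs belong to $\equiv$.

Suppose that they do. The classes of $\equiv$ form a stable refinement
of $P_0$. By induction, all pairs in $W$ belong to $\equiv$ and every
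union--find class lies in a class of $\equiv$. So no comparison of
profiles fails. Conversely, suppose that the loop ends without
rejection. The final union--find partition is generated by the pairs
$(p,q)$ united in Line~\ref{ln:union}, and every pair that was ever in
$W$ lies within one of its blocks. For each united pair, the profiles
agree and all pairs $(p\cdot a,q\cdot a)$ were in $W$. By transitivity,
the partition is a stable refinement of $P_0$. Its blocks therefore lie
in classes of $\equiv$, so all initial pairs belong to $\equiv$.

Everything before the second loop takes time $\Oh(m)$. A successful
comparison of profiles and the subsequent additions to $W$ take time
$\Oh(1+\abs{A(p)})$. Since $A(p)=A(q)$, we can charge this to whichever
of the two states ceases to represent a class. Each state is charged at
most once, and at most one comparison fails. Thus the loop performs
$\Oh(m)$ union--find operations on at most $n$ elements and $\Oh(m)$
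other steps.
\end{proof}

\begin{cor}
Equivalence can be decided in deterministic time $\Oh(m)$ in each of
the following cases.
\begin{enumerate}
\item We have $m\ge n\log^*n$. This holds if one of the dwta is total
  and has a symbol of rank at least two.
\item One of the dwta is known to be minimal.
\item One of the dwta assigns nonzero weight to only finitely many
  trees.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\alpha(m,n)=\Oh(1)$. In the other cases we let $M$
be the dwta in question and replace the second loop. If $M$ is minimal,
then it is trim and $\equiv$ is the identity by Lemma~\ref{lm:merge}.
So we only test $p=q$ for the initial pairs.

In the third case the arcs of the trim dwta form an acyclic graph,
since a cycle could be pumped. We proceed as in linear
unification~\cite{PW78}. Let the height of a state be the length of a
longest path that starts in it. Equivalent states have equal heights by
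stability, so we reject every pair with different heights. We treat the
heights in decreasing order. For each height, a graph search finds a
spanning forest of the pending pairs of that height. For each edge of
the forest we compare the profiles and add the pairs of successors,
whose heights are smaller. Correctness follows as in
Theorem~\ref{thm:equiv}, with the forest edges in place of the united
pairs. Rooting the forests and charging each edge to its child gives
linear time.
\end{proof}

Whether the factor $\alpha(m,n)$ can be removed for all inputs remains
open. For hashable weights, this question involves neither trees nor
weights. Relabel each arc $(q,a)$ of $M$ by a number for
$(a,\hat\omega(q,a))$. By Theorem~\ref{thm:push}, two states accept the
same language in the resulting partial deterministic string automaton
if and only if they are related by $\equiv$. Now add two start states.
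For each initial pair $(p,q)$, add a fresh letter that leads from the
first start state to $p$ and from the second to $q$. The start states
accept the same language if and only if all initial pairs belong to
$\equiv$. Conversely, a string automaton is a dwta with one nullary
symbol, otherwise unary symbols, and all weights equal to $1$. Hence
the equivalence problems for dwta and for unweighted partial
deterministic string automata reduce to each other in expected linear
time. For the latter, the closure computed by the second loop can be
obtained in linear time if all letters act as
permutations~\cite{Nic26}, but we know of no general improvement
on~\cite{HK71,Tar75}.

\end{document}
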